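\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algo}{Damped Newton algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Kp}{\mathcal{K}^{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\diam}{diam}

\title[Optimal transport from a simplex soup: a short proof]
{A short proof of regularity and strict monotonicity for optimal transport
from a simplex soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'erigot, Meyron and Thibert proved that a damped Newton method computes the
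optimal transport from a measure on a simplex soup to a generic point cloud.
Their main theorem says that the masses of the Laguerre cells form a $\C^1$
function of the weights, which is strictly monotone wherever all the masses are
positive. We give a short, self-contained proof under the same hypotheses. It
rests on one observation: among the inequalities that define a Laguerre cell
inside a $k$-dimensional simplex, any $k$ have independent gradients.
Regularity then follows by dominated convergence, and strict monotonicity by
solving one linear system at a point where two cells meet. We also include the
deduction of linear convergence.
\end{abstract}

\maketitle

\section{Introduction}

For the quadratic cost, an optimal transport map onto a finite set is described
by a power diagram \cite{AHA}, and computing it means adjusting finitely many
weights until each cell carries a prescribed mass. M\'erigot, Meyron and Thibert
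\cite{MMT} showed that Newton's method can do this even when the source measure
is singular, namely when it is carried by a finite union of simplices of
dimension at least two. The simplices may have different dimensions and may
cross or overlap. The purpose of this note is to give a simpler proof of their
result. The hypotheses and the two theorems of this introduction are theirs.

\subsection{Optimal transport problem and Laguerre cells}
A \emph{simplex soup} is a finite family $\Sigma$ of simplices in $\R^d$. We
write $K$ for their union and $d_\sigma$ for the dimension of $\sigma\in\Sigma$.
The source is a probability measure $\mu=\sum_{\sigma\in\Sigma}\mu_\sigma$,
where $\mu_\sigma$ has a density $\rho_\sigma$ with respect to the Hausdorff
measure $\Haus^{d_\sigma}$ on $\sigma$.

\begin{definition}[Regular simplicial measure]\label{def:regular}
Such a measure $\mu$ is \emph{regular} if $d_\sigma\geq 2$ for all $\sigma$,
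each $\rho_\sigma$ is continuous and positive on $\sigma$, and $K\setminus S$ is
connected for every finite set $S$.
\end{definition}

The target is a probability measure $\nu=\sum_i\nu_i\delta_{y_i}$ on a set
$Y=\{y_1,\dots,y_N\}\subset\R^d$, which we identify with the vector $(\nu_i)$.
For weights $\psi\in\R^N$, the Laguerre cells and their masses are
\begin{align*}
\Lag_i(\psi)&=\{x\in K\mid \forall j,\
   \nr{x-y_i}^2+\psi_i\leq\nr{x-y_j}^2+\psi_j\},\\
G_i(\psi)&=\mu(\Lag_i(\psi)).
\end{align*}
The cells are closed and cover $K$. When their overlaps are $\mu$-negligible,
sending $\Lag_i(\psi)$ to $y_i$ is an optimal transport from $\mu$ to $\nu$ as
soon as $G=(G_1,\dots,G_N)$ satisfies the discrete Monge--Amp\`ere equation
\begin{equation}\tag{DMA}\label{eq:DMA}
G(\psi)=\nu .
\end{equation}
This classical fact \cite{AHA,MMT} is the reason for studying $G$, but it plays
no part in the proofs below.

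\subsection{Damped Newton algorithm}
Adding a multiple of $\one=(1,\dots,1)$ to $\psi$ does not change the cells. We
therefore set
\[
V=\one^\perp\subset\R^N,\qquad
\Kp=\{\psi\in\R^N\mid \forall i,\ G_i(\psi)>0\}.
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 6]{MMT}}]\label{th:main}
Let $\mu$ be a regular simplicial measure and let $Y$ be generic with respect to
$\Sigma$ (Definition~\ref{def:generic}). Then
\begin{itemize}
\item $G$ is of class $\C^1$ on $\R^N$;
\item $\sca{\D G(\psi)v}{v}<0$ for all $\psi\in\Kp$ and all
$v\in V\setminus\{0\}$.
\end{itemize}
\end{theorem}

These two properties justify the following method for \eqref{eq:DMA}, in which
$A^+$ is the pseudo-inverse of a matrix $A$.

\begin{algo}
Take a tolerance $\eta>0$, weights $\psi^0\in\Kp$, and a threshold
$\varepsilon_0$ with
\begin{equation}\label{eq:threshold}
0<\varepsilon_0\leq\min_iG_i(\psi^0),\qquad \varepsilon_0<\min_i\nu_i .
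\end{equation}
As long as $\nr{G(\psi^n)-\nu}\geq\eta$, let
$v^n=-\D G(\psi^n)^+(G(\psi^n)-\nu)$ and put $\psi^{n+1}=\psi^n+\tau v^n$, where
$\tau$ is the largest of the numbers $1,\frac12,\frac14,\dots$ for which
\begin{equation}\label{eq:tests}
\min_iG_i(\psi^n+\tau v^n)\geq\varepsilon_0,\qquad
\nr{G(\psi^n+\tau v^n)-\nu}\leq\Bigl(1-\frac\tau2\Bigr)\nr{G(\psi^n)-\nu}.
\end{equation}
\end{algo}

Condition \eqref{eq:threshold} covers the value
$\varepsilon_0=\frac12\min(\min_iG_i(\psi^0),\min_i\nu_i)$ analysed in
\cite[Section 5]{MMT}. Remark~\ref{rem:threshold} discusses the factor
$\frac12$.

\begin{theorem}[{\cite[Theorem 7]{MMT}}]\label{th:newton}
With $\mu$ and $Y$ as in Theorem~\ref{th:main}, every step of the algorithm is
well defined, and there is $\tau^*\in(0,1]$, depending only on $\mu$, $\nu$ and
$\varepsilon_0$, such that
\[
\nr{G(\psi^{n+1})-\nu}\leq\Bigl(1-\frac{\tau^*}2\Bigr)\nr{G(\psi^n)-\nu}.
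\]
In particular the algorithm terminates.
\end{theorem}

The difficulty particular to soups lies in the second item of
Theorem~\ref{th:main}. Two cells can touch without their interface contributing
to $\D G$, and one has to confine such contacts to a finite set. In
\cite[Section 4]{MMT} this is done through two lemmas on relative interiors of
convex sets and a dimension count for a minimal pair of faces, one from the
simplex and one from the power diagram. The graph of $\D G$ is then shown to be
connected, and the proof ends with diagonalization, Gershgorin's theorem and a
discrete maximum principle.

We avoid all these steps by treating the facets of the simplex and the walls of
the cell alike. Genericity makes any $d_\sigma$ of their normals independent
(Lemma~\ref{lem:independent}). So, away from finitely many points, one can stay
on one chosen wall while moving off all the others, and this already shows that
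the wall contributes to $\D G$ (Lemma~\ref{lem:contact}). For a given $v$, a
single such wall is enough to make $\sca{\D G(\psi)v}{v}$ negative.

\subsubsection*{Related work}
Global convergence of the damped Newton method goes back to Mirebeau \cite{Mir}
for the Monge--Amp\`ere equation and to Kitagawa, M\'erigot and Thibert
\cite{KMT} for optimal transport. Section~\ref{sec:convergence} is a condensed
form of their argument, in the qualitative version of \cite{MMT}. For sources of
full dimension, other proofs of the differentiability of $G$ are given by de
Gournay, Kahn and Lebrat \cite{GKL} and in the survey \cite{MT}. In that setting
there are short proofs that the graph of $\D G$ is connected \cite{MT,ANS}. They
use the fact that a closed $\Haus^{d-1}$-null set cannot disconnect a domain of
$\R^d$. This fails for soups, since two tetrahedra may share only an edge. We
know of no proof of Theorem~\ref{th:main} other than that of its authors.

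From \cite{MMT} we keep the description of a cell inside a simplex by affine
inequalities, the slicing of that polytope by parallel hyperplanes, and the idea
of deleting a finite set from $K$. Derivative formulas of the resulting kind are
classical, see for instance \cite{Ury,MFG}. We obtain the continuity of the
slices by dominated convergence, a device also used in \cite{MT}. It replaces
the extension of the density and the estimates on slabs and moduli of continuity
in \cite[Section 3]{MMT}. Splitting the cells into two closed unions is the usual
way to exploit connectedness \cite{MMT,ANS}, and \eqref{eq:dirichlet} is the
standard identity for graph Laplacians. Finally, moving off active constraints
with independent gradients is a familiar step in nonlinear programming. What we
add is the observation that the hypothesis of \cite{MMT} makes this step
available outside a finite set, and the short proof that results.

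\subsubsection*{Outline}
Section~\ref{sec:generic} contains our only use of the definition of genericity.
The two items of Theorem~\ref{th:main} are proved in
Sections~\ref{sec:regularity} and~\ref{sec:monotonicity}, and
Theorem~\ref{th:newton} in Section~\ref{sec:convergence}. The hypotheses of
Theorem~\ref{th:main} are in force throughout.

\section{Laguerre cells of a generic point set}\label{sec:generic}

We first recall the hypothesis of \cite{MMT}. The \emph{tangent space} of a
simplex is the linear span of the differences of its vertices, and a simplex
counts as one of its own faces.

\begin{definition}[Generic point set]\label{def:generic}
The set $Y$ is \emph{generic} with respect to $\Sigma$ if
\begin{equation}\label{eq:generic}
\dim\bigl(W\cap\{y_{i_1}-y_{i_0},\dots,y_{i_\ell}-y_{i_0}\}^\perp\bigr)
=\max(p-\ell,0)
\end{equation}
whenever $W$ is the tangent space of a face of dimension $p\geq1$ of a simplex
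of $\Sigma$, $1\leq\ell\leq\min(d,N-1)$, and $i_0,\dots,i_\ell$ are distinct.
\end{definition}

Fix a simplex $\sigma\in\Sigma$ of dimension $k$, an index $i$ and weights
$\psi$. On the affine hull $E$ of $\sigma$, consider the barycentric coordinates
$b_0,\dots,b_k$ and the affine functions
\[
a_j(x)=\nr{x-y_j}^2+\psi_j-\nr{x-y_i}^2-\psi_i,\qquad j\neq i .
\]
We call these $N+k$ functions the \emph{constraints of $(\sigma,i)$}. The set
$\sigma\cap\Lag_i(\psi)$ consists of the points of $E$ where they are all
nonnegative, and $\sigma\cap\Lag_i(\psi)\cap\Lag_j(\psi)$ is the part of it where
$a_j=0$. Gradients are taken in $E$, and do not depend on $\psi$. In particular
$\nabla a_j=2\Pi_\sigma(y_i-y_j)$, where $\Pi_\sigma$ is the orthogonal
projection onto the tangent space of $\sigma$.

\begin{lemma}\label{lem:independent}
Any $k$ or fewer constraints of $(\sigma,i)$ have linearly independent
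gradients.
\end{lemma}

\begin{proof}
It suffices to treat exactly $k$ constraints, say $a_{j_1},\dots,a_{j_p}$ and
$k-p$ barycentric coordinates. Let $w$ be tangent to $\sigma$ and orthogonal to
their gradients. The chosen barycentric coordinates are constant along $w$, so
$w$ lies in the tangent space $W$ of the face spanned by the other $p+1$
vertices. Moreover $w$ is orthogonal to $y_{j_1}-y_i,\dots,y_{j_p}-y_i$. If $p=0$
then $W=\{0\}$. Otherwise $1\leq p\leq\min(d,N-1)$, and \eqref{eq:generic}
applies with $\ell=p$. In both cases $w=0$, so the $k$ gradients span a space of
dimension $k$.
\end{proof}

In particular $\nabla a_j\neq0$. Two cells thus meet each simplex within a
hyperplane of its affine hull, and their intersection is $\mu$-negligible. Hence,
for all $\psi\in\R^N$ and $t\in\R$,
\begin{equation}\label{eq:invariance}
\sum_iG_i(\psi)=1,\qquad G(\psi+t\one)=G(\psi).
\end{equation}

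\section{$\C^1$ regularity of $G$}\label{sec:regularity}

This section proves the first item of Theorem~\ref{th:main}. It needs
Lemma~\ref{lem:independent} only for pairs of constraints, a case which is
available because $d_\sigma\geq2$.

\begin{theorem}\label{th:regularity}
The map $G$ is of class $\C^1$ on $\R^N$, and for $j\neq i$,
\begin{equation}\label{eq:derivative}
\frac{\partial G_i}{\partial\psi_j}(\psi)=\sum_{\sigma\in\Sigma}
\frac{1}{2\nr{\Pi_\sigma(y_i-y_j)}}
\int_{\sigma\cap\Lag_i(\psi)\cap\Lag_j(\psi)}\rho_\sigma\dd\Haus^{d_\sigma-1}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\sigma$ and $i$, and let $g(\psi)=\mu_\sigma(\Lag_i(\psi))$. Since
$g(\psi)=g(\psi-\psi_i\one)$, we may restrict to weights with $\psi_i=0$. It is
then enough to show, for each $j\neq i$, that $\partial g/\partial\psi_j$ exists,
is continuous, and equals the term indexed by $\sigma$ in \eqref{eq:derivative}.

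Write the points of $E$ as $x(s,u)$, where $s=\nr{x-y_i}^2-\nr{x-y_j}^2$ and
$u\in\R^{k-1}$ gives orthonormal coordinates in the directions orthogonal to
$\nabla a_j$. Then $a_j=\psi_j-s$ and
$\mathrm{d}\Haus^k=\mathrm{d}s\dd u/\nr{\nabla a_j}$. Let $R(s,u,\psi)$ be equal
to $\rho_\sigma(x(s,u))/\nr{\nabla a_j}$ if all the constraints other than $a_j$
are nonnegative at $x(s,u)$, and to $0$ otherwise. By Fubini's theorem,
\[
g(\psi)=\int_{-\infty}^{\psi_j}h(s,\psi)\dd s,\qquad\text{where}\quad
h(s,\psi)=\int_{\R^{k-1}}R(s,u,\psi)\dd u .
\]

We claim that $h$ is continuous at every point $(\bar s,\bar\psi)$. By
Lemma~\ref{lem:independent}, for these values of $s$ and $\psi$ each constraint
other than $a_j$ is a nonconstant affine function of $u$. So for almost every $u$
none of them vanishes. For such a $u$ they keep their signs when $(s,\psi)$ is
near $(\bar s,\bar\psi)$, and therefore $R(\cdot,u,\cdot)$ is continuous at
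$(\bar s,\bar\psi)$. As $R$ is bounded and vanishes unless $x(s,u)\in\sigma$,
dominated convergence proves the claim.

The function $h$ does not depend on the coordinate $\psi_j$ of $\psi$. Thus
$\partial g/\partial\psi_j(\psi)=h(\psi_j,\psi)$, which is continuous and is the
required term of \eqref{eq:derivative}.
\end{proof}

\section{Strict monotonicity of $G$}\label{sec:monotonicity}

We turn to the second item of Theorem~\ref{th:main}. Fix $\psi$, and write
$\Lag_i=\Lag_i(\psi)$ and $H=\D G(\psi)$. By \eqref{eq:derivative},
$H_{ij}\geq0$ for $i\neq j$.

\begin{theorem}\label{th:monotonicity}
If $\psi\in\Kp$ and $v\in V\setminus\{0\}$, then $\sca{Hv}{v}<0$.
\end{theorem}

The geometric input is that, with finitely many exceptions, one common point of
two cells forces a positive entry of $H$.

\begin{lemma}\label{lem:contact}
There is a finite set $S\subset K$ such that $H_{ij}>0$ whenever $i\neq j$ and
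$\Lag_i\cap\Lag_j$ contains a point outside $S$.
\end{lemma}

\begin{proof}
Let $S$ be the set of points $x$ such that, for some $\sigma\ni x$ and some $i$,
at least $d_\sigma$ constraints of $(\sigma,i)$ vanish at $x$. By
Lemma~\ref{lem:independent}, any $d_\sigma$ of these constraints have exactly one
common zero, so $S$ is finite.

Let $x\in(\Lag_i\cap\Lag_j)\setminus S$ and choose a simplex $\sigma\ni x$. Fewer
than $d_\sigma$ constraints of $(\sigma,i)$ vanish at $x$, and $a_j$ is one of
them. Their gradients being independent, there is a vector $w$ tangent to
$\sigma$ along which $a_j$ has derivative $0$ and the other vanishing constraints
have derivative $1$. For small $t>0$, at the point $x+tw$ we have $a_j=0$ and all
the other constraints are positive. Hence $\sigma\cap\Lag_i\cap\Lag_j$ contains a
nonempty open subset of the hyperplane $\{a_j=0\}$ of $E$, and
\eqref{eq:derivative} gives $H_{ij}>0$.
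\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monotonicity}]
Differentiating \eqref{eq:invariance} shows that every row and every column of
$H$ sums to zero. Expanding the squares, we get
\begin{equation}\label{eq:dirichlet}
-2\sca{Hv}{v}=\sum_{i\neq j}H_{ij}(v_i-v_j)^2 .
\end{equation}
No term of this sum is negative, so we only need one positive term. The closed
sets
\[
A=\bigcup_{v_i>0}\Lag_i,\qquad B=\bigcup_{v_j\leq0}\Lag_j
\]
cover $K$. Each contains a cell, because $v\in V\setminus\{0\}$. Each meets
$K\setminus S$, because the cells have positive mass while $\mu(S)=0$. Since
$K\setminus S$ is connected, it contains a point of $A\cap B$. This point lies in
$\Lag_i\cap\Lag_j$ for some $i,j$ with $v_i>0\geq v_j$, and
Lemma~\ref{lem:contact} gives $H_{ij}(v_i-v_j)^2>0$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Convergence analysis}\label{sec:convergence}

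It remains to deduce the convergence of the algorithm. Following
\cite{Mir,KMT,MMT}, we find one step size that passes both tests
\eqref{eq:tests} at every iterate.

\begin{proof}[Proof of Theorem~\ref{th:newton}]
By \eqref{eq:invariance} we may assume that $\psi^0\in V$, so that $\psi^0$ lies
in the closed set
\[
Q=\{\psi\in V\mid\forall i,\ G_i(\psi)\geq\varepsilon_0\}.
\]
For $\psi\in Q$ each cell $\Lag_i(\psi)$ contains a point $x$, and so
$\psi_i-\psi_j\leq\nr{x-y_j}^2\leq\diam(K\cup Y)^2$ for all $j$. Hence $Q$ is
compact, and Theorem~\ref{th:main} yields $\kappa>0$ such that
$\sca{\D G(\psi)v}{v}\leq-\kappa\nr{v}^2$ for all $\psi\in Q$ and $v\in V$.

Let $\psi\in Q$ and $r=G(\psi)-\nu$, so that $r\in V$ and $\nr{r}\leq2$. The
matrix $\D G(\psi)$ annihilates $\one$ and maps $V$ bijectively onto $V$. The
Newton direction $v=-\D G(\psi)^+r$ therefore satisfies
\[
v\in V,\qquad \D G(\psi)v=-r,\qquad \nr{v}\leq\nr{r}/\kappa\leq2/\kappa .
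\]
Put $\delta=\frac12(\min_i\nu_i-\varepsilon_0)\in(0,\frac12)$. As $\D G$ is
uniformly continuous on bounded sets, there is
$\tau^*\in\{1,\frac12,\frac14,\dots\}$, independent of $\psi\in Q$, such that
$\nr{\D G(\psi+tv)-\D G(\psi)}\leq\kappa\delta$ for $0\leq t\leq\tau^*$.
Integrating in $t$ gives
\[
G(\psi+\tau^*v)=(1-\tau^*)G(\psi)+\tau^*\nu+e,\qquad
\nr{e}\leq\tau^*\delta\nr{r}.
\]
It follows that
\begin{align*}
G_i(\psi+\tau^*v)&\geq(1-\tau^*)\varepsilon_0+\tau^*(\varepsilon_0+2\delta)
   -2\tau^*\delta=\varepsilon_0,\\
\nr{G(\psi+\tau^*v)-\nu}&\leq(1-\tau^*+\tau^*\delta)\nr{r}
   \leq(1-\tau^*/2)\nr{r}.
\end{align*}
So from any point of $Q$ the algorithm accepts a step $\tau\geq\tau^*$. By
\eqref{eq:tests}, the next iterate is again in $Q$ and satisfies the stated
inequality.
\end{proof}

\begin{remark}\label{rem:threshold}
The pseudocode in the arXiv version of \cite{MMT} omits the factor $\frac12$ in
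$\varepsilon_0$ that the proof there uses. Theorem~\ref{th:newton} also covers
that larger threshold unless it equals $\min_i\nu_i$, and in this last case the
line search can fail. Let $\mu$ be uniform on the triangle with vertices $(0,0)$,
$(4,0)$, $(0,4)$, and take the generic points $y_1=(0,0)$, $y_2=(2,1)$,
$y_3=(1,2)$. At $\psi^0=(0,1,1)$ we have $G(\psi^0)=\frac1{32}(6,13,13)$, and
nearby
\[
G_1(\psi)=\frac{4\alpha\beta-\alpha^2-\beta^2}{96},\qquad
\alpha=\frac{5+\psi_2-\psi_1}2,\quad\beta=\frac{5+\psi_3-\psi_1}2 .
\]
Let $\nu=\frac1{32}(6,13+\theta,13-\theta)$ with $\theta\neq0$ small. The Newton
direction leaves $G_1$ unchanged to first order, so along it
$(\alpha,\beta)=(3+c\tau,3-c\tau)$ with $c\neq0$ small. Then
$G_1=(3-c^2\tau^2)/16$, and no $\tau\in(0,1]$ passes the first test with
$\varepsilon_0=3/16$. The strict inequality in \eqref{eq:threshold} is therefore
needed.
\end{remark}

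\end{document}
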